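# Wary Beliefs and Opportunism in Secret Vertical Contracting

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that secret contracting need not erode a supplier's monopoly power when retailers hold wary beliefs, contrary to the accepted conclusion. First, a wary-beliefs equilibrium exists for any number of asymmetric retailers and general continuous payoffs. Second, with symmetric retailers, the monopoly outcome is such an equilibrium whenever contract terms are complements in the supplier's variable profit. This covers linear price competition at every degree of substitutability. With quantity contracts, the curvature of upstream cost determines whether opportunism can be avoided and whether downstream concentration bounds the markup.

## 1 Introduction

A supplier that deals secretly with competing retailers is tempted to offer each a better deal at the expense of the others. Retailers anticipate this, and the supplier loses part of its monopoly profit (Hart and Tirole, 1990; O'Brien and Shaffer, 1992). This *opportunism problem* underlies leading theories of harm from vertical mergers and vertical restraints.

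The argument depends on what a retailer infers from an unexpected offer. Under *passive beliefs* it infers nothing, even when the offer changes the supplier's incentives toward its rivals. McAfee and Schwartz (1994) proposed *wary beliefs*, under which the retailer assumes that rivals receive the contracts that are best for the supplier given its own offer. They concluded that opportunism persists. Rey and Vergé (2004) reached the same conclusion and solved the model for two retailers, linear demand, and polynomial beliefs. Two questions have remained open. Does an equilibrium exist outside such special cases? And must every equilibrium exhibit opportunism, once the form of beliefs is unrestricted?

The first contribution of this paper is a general existence theorem. It needs neither symmetry nor a functional form for demand.

The second is a negative answer to the second question. With symmetric retailers and complementary contract terms, there is a wary-beliefs equilibrium in which the supplier earns the full monopoly profit. The proof fixes the monopoly contract at its correct fee and makes beliefs about all other contracts wary. Complementarity ensures that the supplier cannot gain by pairing the monopoly contract with a different one. If it abandons that contract altogether, retailers pay only what they earn, which cannot raise its profit above the monopoly level.

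We then apply these results to the standard models. With quantity contracts, monopoly is attainable under concave cost. Under convex cost, the markup in a pure-strategy equilibrium is at most the Cournot markup. Under linear cost, where wary and passive beliefs are usually said to coincide, every symmetric output with nonnegative profit is an equilibrium outcome.

The results have two limits. The monopoly theorem requires symmetric retailers. It also shows that monopoly is one equilibrium outcome, without selecting it over others. Under strict complementarity the supporting beliefs are generally not smooth, and we prove that this can be unavoidable.

The paper belongs to the literature on contracting with externalities (Segal, 1999) and on belief selection in secret contracting (In and Wright, 2018; Eguia et al., 2018). Monopoly was known to be attainable under *symmetry beliefs*, where a retailer assumes that rivals receive its own offer (McAfee and Schwartz, 1994; see also Pagnozzi and Piccolo, 2012). Those beliefs need not be consistent with optimal behavior by the supplier. Do and Miklós-Thal (2022, 2023) study opportunism under dynamic contracting and partial secrecy. We keep the static game and full secrecy.

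Our nearest antecedent is Rey and Vergé (2004), whose equilibrium concept and linear model we use. Our proofs draw on logit responses (McKelvey and Palfrey, 1995) and lattice methods (Topkis, 1998). The use of a nonbinding message in a limiting argument follows Manelli (1996). Krusell and Smith (2003) found that nonsmooth strategies support additional outcomes in a different problem, that of time-inconsistent saving.

## 2 Theory

Sections 2.1 and 2.2 set out the game and establish existence. Section 2.3 presents the main results on the monopoly outcome.

### 2.1 Environment

A supplier makes simultaneous secret offers $t_i=(w_i,f_i)$ to $n\ge2$ retailers. Here $w_i\in X_i$ is a *term*, such as a wholesale price or a quantity, and $f_i\in\mathbb R$ is a fee. After accepting, retailer $i$ takes an action $y_i\in Y_i$, its *conduct*. The sets $X_i$ and $Y_i$ are compact metric spaces.

Write $x_i=(w_i,y_i)$. The payoffs of the supplier and of retailer $i$ are

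$$\Pi=G(x_1,\dots,x_n)+\sum_i f_i\qquad\text{and}\qquad u_i(x_i,y_{-i})-f_i,$$

with $G$ and $u_i$ continuous. A retailer that rejects earns zero. *Industry profit* is $G+\sum_i u_i$. We consider two cases.

- **Case T.** The term fixes conduct: $Y_i=X_i$ and $y_i=w_i$. This covers quantity contracts. It also covers tariffs revealed before retailers compete, with $G$ and $u_i$ the reduced-form profits.
- **Case P.** The retailer chooses conduct without seeing rivals' contracts, and has a unique best choice under every belief.

A retailer with term $w$ and belief $\mu$ about rivals' conduct chooses $B_i(w,\mu)$ and expects gross profit $U_i(w,\mu)$. Both functions are continuous. A pair $(w,y)$ is *feasible* if $y=B_i(w,\mu)$ for some $\mu$.

An offer may carry a nonbinding suggestion of conduct. This only serves to distinguish offers with the same $(w,f)$ and different conduct. It is never needed in Case T, or in the linear price model below when expected sales are nonnegative.

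### 2.2 Wary Beliefs and Existence

A belief system assigns to every offer $t_i$ a distribution over rivals' offers. Conduct after each offer satisfies $y_i(t_i)=B_i(w_i,\mu)$, where $\mu$ is the implied distribution of rivals' conduct. The offer is *acceptable* if $f_i\le U_i(w_i,\mu)$.

Beliefs are *wary* if, for every $t_i$, they are concentrated on the acceptable offers $t_{-i}$ that maximize $\Pi(t_i,t_{-i})$. In a *wary equilibrium*, beliefs are wary, the supplier maximizes $\Pi$ over acceptable offers, and beliefs obey Bayes' rule on the equilibrium path. Restricting the supplier to acceptable offers is without loss when each $X_i$ contains a no-trade term. *Point beliefs* put probability one on a single profile of offers.

**Proposition 1.** *A wary equilibrium exists, possibly with random offers and beliefs.*

**Proof.** See Appendix A.

### 2.3 The Monopoly Outcome

We now impose symmetry and a weak form of complementarity. Write $B(w,z)$ and $U(w,z)$ when the retailer is sure that every rival chooses $z$.

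**Assumption 1.** *The game is invariant under permutations of retailers. There is a pair $x^*=(w^*,y^*)$ with $B(w^*,y^*)=y^*$ such that $(x^*,\dots,x^*)$ maximizes industry profit over feasible profiles.*

Thus public contracts could implement the monopoly outcome. Let $J^*$ denote the monopoly profit.

**Assumption 2.** *For every feasible $x$ and every feasible profile $r$ of the other $n-2$ retailers,*

$$G(x^*,x^*,r)+G(x,x,r)\ \ge\ 2\,G(x^*,x,r).\tag{1}$$

On average, the supplier does at least as well by treating two retailers alike as by giving the monopoly contract to only one. In Case T with scalar terms, supermodularity of $G$ implies (1).

**Proposition 2.** *Under Assumptions 1 and 2, there is a wary equilibrium in which every retailer receives term $w^*$ and chooses $y^*$, and the supplier earns $J^*$.*

**Proof.** See Appendix B.

#### 2.3.1 Point Beliefs

Proposition 2 permits random beliefs off the equilibrium path. An order structure removes the need for them.

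**Assumption 3.** *The sets $X=[\underline w,\overline w]$ and $Y=[\underline y,\overline y]$ are nondegenerate intervals, and:*

*(a) $B$ is strictly increasing in $w$ and nondecreasing in $z$, with $B(\underline w,\underline y)=\underline y$ and $B(\overline w,\overline y)=\overline y$.*

*(b) For feasible $x_1\le x_1'$, $x_2\le x_2'$ and $r$,*

$$G(x_1',x_2',r)-G(x_1',x_2,r)\ \ge\ G(x_1,x_2',r)-G(x_1,x_2,r),$$

*with strict inequality if $w_1<w_1'$, $y_1<y_1'$ and $y_2<y_2'$.*

*(c) For every $w$ and feasible $x_{-1}$, the map $z\mapsto G\big((w,B(w,z)),x_{-1}\big)+U(w,z)$ is quasiconvex, and strictly so in Case P.*

In Case T, part (a) is automatic and part (b) says that $G$ is strictly supermodular. Part (c) then holds whenever a retailer's profit is monotone in its rivals' terms.

**Proposition 3.** *Under Assumptions 1 and 3, the monopoly outcome is a wary equilibrium outcome with point beliefs. Beliefs can be chosen to depend only on the term, except at countably many terms in Case P.*

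**Proof.** See Appendix C.

#### 2.3.2 Comparison with Standard Approaches

The established analysis of wary beliefs differentiates the belief function. The next result shows, in the two-retailer setting of Case T, that smoothness alone rules out the monopoly outcome.

**Proposition 4.** *Consider Case T with $n=2$, $X$ an interval, and Assumption 1 with $w^*$ interior. Suppose that $G$ and $U$ are $C^2$, with $G_{12}>0$ and $U_z>0$. Suppose also that $J(w)=G(w,w)+2U(w,w)$ is strictly decreasing just to the right of $w^*$. Then no common point belief $W(w)$ about the rival's term that is $C^1$ near $w^*$ supports the monopoly outcome.*

**Proof.** See Appendix D.

Propositions 3 and 4 can apply to the same game. The usual conclusion there comes from a regularity restriction on beliefs, which is no part of the definition of wariness.

## 3 Applications

### 3.1 Two-Part Tariffs

**Price competition.** Normalize upstream cost to zero and let demand be $D_i=1-y_i+\beta\bar y_{-i}$, where $\bar y_{-i}$ is rivals' average price and $0<\beta<1$. With $n=2$ and contracts never revealed, this is the model of Rey and Vergé (2004). We have $G=\sum_i w_iD_i$ and

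$$B(w,z)=\frac{1+w+\beta z}{2},\qquad U(w,z)=\left(\frac{1-w+\beta z}{2}\right)^2 .$$

Industry profit is concave in prices. It is maximized at $y^*=1/[2(1-\beta)]$, which is induced by $w^*=\beta/[2(1-\beta)]$.

Best responses stay in $Y=[(1+\underline w)/(2-\beta),(1+\overline w)/(2-\beta)]$, and Assumption 3(a) holds there. The cross difference in 3(b) equals

$$\frac{\beta}{n-1}\,(\Delta w_1\Delta y_2+\Delta w_2\Delta y_1).$$

The map in 3(c) is strictly convex. Proposition 3 therefore applies.

**Corollary 1.** *For every $n\ge2$ and $\beta\in(0,1)$, the monopoly price is a wary equilibrium outcome with point beliefs. The set of wholesale prices may be any nondegenerate compact interval containing $w^*$, or the whole real line.*

Appendix E treats the real line. As is customary, the corollary uses the linear demand formula at all prices. Quantities are nonnegative throughout if $\overline w-\beta\underline w\le1$, for instance when $X=[0,1]$ and $\beta\le2/3$.

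In that range, allowing the supplier to exclude retailers changes nothing. An excluded retailer can instead receive a contract at the highest of $w^*$ and the wholesale prices in use. It pays a nonnegative fee, and each unit it sells displaces less than one unit of rivals' sales, which carry no higher margin.

**Quantity competition.** Suppose tariffs are revealed before Cournot competition with inverse demand $1-Q$. The linear solution is $q_i=(1-(n+1)w_i+\sum_jw_j)/(n+1)$. Then $G=\sum_iw_iq_i$ has cross-partial $2/(n+1)>0$, and $U=q_i^2$ is convex in $z$. Proposition 3 applies on any nondegenerate compact interval containing $w^*=(n-1)/(2n)$.

If tariffs are never revealed and marginal cost is $c$, then $G=\sum_i(w_i-c)q_i$ is additively separable. Condition (1) holds with equality. Proposition 2 applies to any demand with unique best responses, provided Assumption 1 holds.

### 3.2 Quantity Contracts and Concentration

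Now let the term be a quantity $q_i\in[0,\bar q]$. Write $Q=\sum_iq_i$, $u_i=q_iP(Q)$ and $G=-C(Q)$. Both $P$ and $C$ are continuous, and $P$ is nonincreasing.

**Proposition 5.**

*(i) If $C$ is strictly concave, the monopoly outcome is a wary equilibrium outcome with point beliefs.*

*(ii) If $C(Q)=cQ$ and $P(\bar q)\le c$, then $(q^*,\dots,q^*)$ is a pure-strategy wary equilibrium outcome if and only if $q^*[P(nq^*)-c]\ge0$. Point beliefs suffice.*

*(iii) If $C$ is strictly convex and $P,C$ are differentiable, every pure-strategy wary equilibrium with all $q_i<\bar q$ satisfies $P(Q)+q_iP'(Q)\le C'(Q)$ for every $i$.*

**Proof.** See Appendix F.

For positive output and price and $P'<0$, part (iii) gives

$$\frac{P-C'}{P}\ \le\ \frac{\min_i s_i}{\varepsilon}\ \le\ \frac{HHI}{\varepsilon},\tag{2}$$

where $s_i=q_i/Q$, $HHI=\sum_is_i^2$, and $\varepsilon$ is the elasticity of demand. With convex cost, downstream concentration thus bounds the markup, and an interior monopoly outcome is ruled out. Assumption 2 therefore cannot simply be dropped. With linear or concave cost, the markup can reach the monopoly level however many retailers there are.

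An example illustrates part (ii). Let $n=2$, $P=1-Q$ and $c=0$. A retailer offered $1/4$ or $1/2$ believes that its rival receives $1/4$, and in either case is willing to pay $1/8$. A retailer offered any other $q$ believes that its rival receives $1/2$, and pays at most $q(1/2-q)\le1/16$.

Both $1/4$ and $1/2$ are optimal offers for the supplier, so these beliefs are wary. Offering $1/4$ to each retailer yields the monopoly profit $1/4$, against $2/9$ under passive beliefs. The familiar equivalence of wary and passive beliefs in this model presumes that ties are broken independently of the retailer's own offer. Part (i) shows that the monopoly result survives when separability fails.

## 4 Concluding Remarks

Wary equilibria exist under general conditions, but they need not exhibit opportunism. With symmetric retailers and complementary terms, a supplier can retain its monopoly profit without public contracts, integration, or repeated dealing.

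Analyses of vertical restraints that rest on opportunism therefore need more than wary beliefs. Convex upstream cost is one economic condition that supplies the missing force. Smoothness of beliefs can do so as well, but requires its own justification.

Two questions are left unresolved: when monopoly is attainable with asymmetric retailers, and what the full set of outcomes is under strict complementarity.

# Appendix

## A Proof of Proposition 1

**Menus.** An *option* is a triple $\theta=(w,y,f)$, and $\Pi$ is defined on profiles of options in the obvious way. Let $M_i$ be a set of options for each $i$. An option $\theta\in M_i$ is *justified* if some distribution on $M_{-i}$ has two properties:

- it is concentrated on maximizers of $\Pi(\theta,\cdot)$ over $M_{-i}$;
- its conduct marginal $\mu$ satisfies $y=B_i(w,\mu)$ and $f=U_i(w,\mu)$.

Call the menus *wary* if every term in $X_i$ occurs in $M_i$ and every option is justified.

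Wary menus generate wary beliefs. Identify each option with the offer $(w,f)$ with suggestion $y$, and give it its justifying belief. Give any other offer $(w,f')$ the belief of one fixed option $(w,y,f)$ with the same term.

Such an offer induces conduct $y$ and is acceptable only if $f'\le f$. It is therefore never better for the supplier than that option. The fee $f'$ does not affect which offers to rivals are optimal, so the belief is wary. It suffices to find wary menus and an optimal strategy on them that is consistent with Bayes' rule.

**Finite approximation.** Let $X_i^k$ be a finite $1/k$-net of $X_i$, and let $N_k$ be the number of term profiles. A *schedule* assigns a belief about rivals' conduct to each $i$ and $w\in X_i^k$. Through $B_i$ and $U_i$, it determines finite menus $M_i^k$.

Let $\sigma^k$ give each profile of options probability proportional to $\exp(\lambda_k\Pi)$, with $\lambda_k=k(1+\log N_k)$. Replace each belief by the conditional distribution, under $\sigma^k$, of rivals' conduct given the retailer's own term.

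This defines a continuous self-map of the set of schedules, which is convex and weakly compact. Take a fixed point, by the Schauder–Tychonoff theorem. A logit distribution on at most $N_k$ points has expected payoff within $(\log N_k)/\lambda_k\le1/k$ of the maximum. This applies to $\sigma^k$ and to each of its conditionals.

**Limit.** All options lie in a compact set. Along a subsequence, $M_i^k\to M_i$ in the Hausdorff metric and $\sigma^k\to\sigma$ weakly. Every term occurs in $M_i$, and $\sigma$ is concentrated on maximizers of $\Pi$ over $\prod_iM_i$.

Given $\theta\in M_i$, choose $\theta^k\in M_i^k$ converging to it. Take a weak limit point of the conditionals of $\sigma^k$ given $\theta^k$. By continuity of $\Pi$, $B_i$ and $U_i$, this limit justifies $\theta$. The menus are therefore wary.

**Bayes' rule.** For every continuous $\varphi\ge0$,

$$\int\varphi(\theta_i)\,[f_i-u_i(w_i,y_i,y_{-i})]\,d\sigma^k=0 .$$

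In Case P we also have, for every $y'\in Y_i$,

$$\int\varphi(\theta_i)\,[u_i(w_i,y_i,y_{-i})-u_i(w_i,y',y_{-i})]\,d\sigma^k\ge0 .$$

Both relations pass to $\sigma$. Use a countable dense set of $y'$ and uniqueness of the best response. For $\sigma$-almost every $\theta_i$, the conditional distribution of $\sigma$ given $\theta_i$ then yields the stated conduct and fee. It is also concentrated on maximizers, so it justifies $\theta_i$. Use these conditionals as the beliefs on the equilibrium path. ∎

## B Proof of Proposition 2

Repeat the construction in Appendix A with two changes. All retailers share one net, containing $w^*$, and one schedule. The belief at $w^*$ is held fixed at $(y^*,\dots,y^*)$ and is not updated.

The limit is a common menu $M$ containing $\theta^*=(w^*,y^*,U(w^*,y^*))$, in which every other option is justified. The limit $\sigma$ is concentrated on maximizers of $\Pi$ over $M^n$. Also, $\Pi(\theta^*,\dots,\theta^*)=J^*$.

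Some maximizer contains $\theta^*$. Suppose otherwise. The closed set of profiles containing $\theta^*$ then has $\sigma$-measure zero, so its $\sigma^k$-probability tends to zero. Under $\sigma^k$, every other option has a fee equal to the retailer's conditional expected gross profit. Hence

$$\max_{M^n}\Pi=\int\Pi\,d\sigma=\int\Big(G+\sum_iu_i\Big)d\sigma\le J^* .$$

This makes $(\theta^*,\dots,\theta^*)$ a maximizer, a contradiction.

Now let $(\theta^*,\theta,r)$ be a maximizer with $\theta\ne\theta^*$. Fees are additive, so (1) gives

$$\Pi(\theta^*,\theta^*,r)+\Pi(\theta,\theta,r)\ge2\,\Pi(\theta^*,\theta,r).$$

Thus $(\theta^*,\theta^*,r)$ is also a maximizer. Repeating this step shows that $(\theta^*,\dots,\theta^*)$ is a maximizer.

The belief that all rivals receive $\theta^*$ therefore justifies $\theta^*$. The menu is wary, and offering $\theta^*$ to everyone is optimal and consistent with Bayes' rule. ∎

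## C Proof of Proposition 3

**Step 1: Candidate beliefs.** Let $\mathcal Z$ be the set of nondecreasing functions $Z:X\to Y$, identified up to null sets, with $Z\le y^*$ below $w^*$ and $Z\ge y^*$ above $w^*$. It is nonempty, convex and compact in $L^1$.

With the conventions $Z(\underline w-)=\underline y$ and $Z(\overline w+)=\overline y$, define the completed graph

$$\Gamma=\{(w,z):Z(w-)\le z\le Z(w+)\}.$$

It is a compact chain containing $\gamma^*=(w^*,y^*)$. It varies continuously with $Z$ in the Hausdorff metric.

Call $(w,Z(w-))$ and $(w,Z(w+))$ the *endpoints* over $w$. Call $(\underline w,\underline y)$ and $(\overline w,\overline y)$ the *corners*.

A point $\gamma=(w,z)$ defines the option $o(\gamma)=(w,B(w,z),U(w,z))$. Write $w(\gamma)$ and $y(\gamma)$ for its term and conduct. Conduct is nondecreasing along $\Gamma$, and increases strictly whenever the term does. Evaluate $\Pi$ on $\Gamma^n$ through these options.

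**Step 2: Best responses.** We use two facts from Topkis (1998). A function on a finite product of chains with increasing differences in each pair of coordinates is supermodular. The maximizers of a supermodular function form a sublattice.

By Assumption 3(b), $\Pi$ is supermodular on $\Gamma^n$, and it is symmetric. Taking joins and meets of permuted maximizers shows that the largest and smallest coordinates of any maximizer each give a constant maximizer. The same holds with one coordinate fixed. Hence

$$R(\gamma)=\{\eta\in\Gamma:(\eta,\dots,\eta)\text{ maximizes }\Pi(\gamma,\cdot)\text{ on }\Gamma^{n-1}\}$$

is nonempty, and $R$ has a closed graph.

Suppose $\gamma\le\gamma'$, $\eta\in R(\gamma)$, $\eta'\in R(\gamma')$ and $\eta>\eta'$. Increasing differences imply $\eta\in R(\gamma')$ and $\eta'\in R(\gamma)$. If also $w(\gamma)<w(\gamma')$ and $y(\eta)>y(\eta')$, the strict inequality in 3(b) gives a contradiction. We obtain three properties.

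- **(R1)** If $w(\gamma)<w(\gamma')$, $\eta\in R(\gamma)$ and $\eta'\in R(\gamma')$, then $y(\eta)\le y(\eta')$.
- **(R2)** A corner $\eta$ that belongs to some $R(\gamma)$ belongs to $R(\eta)$.
- **(R3)** Each $\eta\in R(\gamma)$ has the same option as an endpoint over $w(\eta)$, which therefore also belongs to $R(\gamma)$.

For (R3), vary one rival's point along the vertical segment through $\eta$ and apply 3(c). In Case P, $\eta$ must itself be an endpoint. In Case T, some endpoint has the same conduct and fee.

**Step 3: A fixed point.** By (R1), for all but countably many $w$, the conduct $y(\eta)$ takes a single value $\rho(w)$ as $\gamma$ ranges over points with term $w$ and $\eta$ ranges over $R(\gamma)$. The function $\rho$ is nondecreasing. Define

$$T(Z)(w)=\begin{cases}\min\{\rho(w),y^*\},&w<w^*,\\ \max\{\rho(w),y^*\},&w>w^*.\end{cases}$$

Then $T$ maps $\mathcal Z$ into itself.

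If $Z_k\to Z$, the graphs converge, so limits of best responses are best responses. Hence $\rho_k\to\rho$ outside a countable set, and $T$ is continuous by dominated convergence. Schauder's theorem gives $Z=T(Z)$ almost everywhere.

Every endpoint $\gamma=(w,z)$ other than a corner is a one-sided limit of points where this equation holds. So there is $\eta\in R(\gamma)$ such that

$$z=\min\{y(\eta),y^*\}\ \text{ and }\ w\le w^*,\qquad\text{or}\qquad z=\max\{y(\eta),y^*\}\ \text{ and }\ w\ge w^*.\tag{C.1}$$

**Step 4: The monopoly contract is optimal.** Let $S$ be the nonempty set of $\gamma$ for which $(\gamma,\dots,\gamma)$ maximizes $\Pi$ on $\Gamma^n$. Suppose that $\gamma^*\notin S$.

If $\gamma\in S$ and $\eta\in R(\gamma)$, then $(\gamma,\eta,\dots,\eta)$ is a maximizer, so $\eta\in S$. Moreover, $w(\eta)=w(\gamma)$. Otherwise 3(b) would give

$$\Pi(\gamma,\gamma,r)+\Pi(\eta,\eta,r)>2\,\Pi(\gamma,\eta,r),\qquad r=(\eta,\dots,\eta),$$

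contradicting maximality.

We claim that every endpoint $\gamma=(w,z)\in S$ satisfies $z=y(\eta)$ for some $\eta\in S$ with the same term. For a corner, take $\eta=\gamma$ and use 3(a). Otherwise take $\eta$ from (C.1).

If the minimum in (C.1) differs from $y(\eta)$, then $z=y^*<y(\eta)$. Thus $\eta>\gamma^*$ and $w=w(\eta)\ge w^*$. Since also $w\le w^*$, we get $\gamma=\gamma^*$, which was excluded. The case of the maximum is symmetric. This proves the claim.

Choose a term represented in $S$. Each $\gamma\in S$ belongs to $R(\gamma)$. By (R3), $S$ therefore contains one or two endpoints over that term, and every point of $S$ over it shares an option with one of them.

- If there is one such endpoint $\gamma=(w,z)$, the claim gives $z=y(\gamma)$.
- If there are two, $\gamma^-<\gamma^+$, their beliefs $z^-<z^+$ both lie in $\{y(\gamma^-),y(\gamma^+)\}$. Since $y(\gamma^-)\le y(\gamma^+)$, we have $z^+=y(\gamma^+)$.

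In either case some $\gamma\in S$ has a correct belief. Its fees equal realized gross profits, so $\Pi(\gamma,\dots,\gamma)$ equals industry profit and is at most $J^*$. But $\Pi(\gamma^*,\dots,\gamma^*)=J^*$, a contradiction. Hence $\gamma^*\in S$.

**Step 5: Equilibrium.** Since $\gamma^*\in R(\gamma^*)$, (R1) gives $\rho\le y^*$ below $w^*$ and $\rho\ge y^*$ above it. The truncation in $T$ is therefore inactive. Taking limits again, every noncorner endpoint $\gamma=(w,z)$ has $z=y(\eta)$ for some $\eta\in R(\gamma)$.

Let $M$ contain the options of all noncorner endpoints, and of those corners $\eta$ with $\eta\in R(\eta)$. Every term occurs in $M$. By (R2) and (R3), $M$ contains the option of every best response, including $o(\gamma^*)$. Thus every option in $M$ is justified by a point belief.

Attach to $o(\gamma^*)$ the belief that all rivals receive it. Offering it to everyone is optimal, so Appendix A yields the equilibrium.

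The menu has more than one option only at the countably many terms where $\Gamma$ has a vertical segment. In Case T, keep only the highest-fee option at each term. This removes no best response and makes beliefs depend only on the term. ∎

## D Proof of Proposition 4

Suppose such a belief exists. The highest acceptable fee at term $v$ is $F(v)=U(v,W(v))$. Let $\phi(v)=G(v,v)+2F(v)$. Then $W(w^*)=w^*$, $\phi\le\phi(w^*)=J^*$, and

$$\phi(v)-J(v)=2\,[U(v,W(v))-U(v,v)].\tag{D.1}$$

Both $\phi$ and $J$ have a maximum at $w^*$. Differentiating (D.1) there gives $W'(w^*)=1$, so $W$ is locally invertible.

Wariness requires $G_2(w,W(w))+F'(W(w))=0$ near $w^*$. By symmetry of $G$,

$$\phi'(v)=2\,[G_2(v,v)-G_2(W^{-1}(v),v)].$$

Since $G_{12}$, $W'$ and $U_z$ are positive near $w^*$, this and (D.1) give $\phi'=\kappa\,(\phi-J)$ for a positive continuous function $\kappa$.

Thus $\psi=\phi-J$ solves $\psi'=\kappa\psi-J'$ with $\psi(w^*)=0$. Because $J$ is strictly decreasing to the right of $w^*$, we have $\psi>0$ there. Hence $\phi'>0$ and $\phi>J^*$, a contradiction. ∎

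## E Proof of Corollary 1 for Unbounded Wholesale Prices

Take the menu $M^k$ from Proposition 3 on $X=[-k,k]$, for large $k$. For an option, write $a=w-w^*$ and $p=y-y^*$. The restriction defining $\mathcal Z$ gives $|p|\ge|a|/2$, with the same sign when $a\neq0$.

Every fee equals $(y-w)^2$. Expanding the supplier's profit gives

$$\Pi-J^*=\sum_ih(a_i,p_i)+\frac{\beta}{n-1}\sum_{i\ne j}a_ip_j,$$

where $h(a,p)=(1-\beta/2)p-a/2-ap+(p-a)^2$.

No constant profile earns more than $J^*$, so every option satisfies $h(a,p)+\beta ap\le0$. This bounds $p$ on bounded sets of $a$, uniformly in $k$.

Let $(a',p')$ be the rivals' option that justifies $(a,p)$. Comparing it with the monopoly option gives

$$(n-1)h(a',p')+\beta(ap'+a'p)+(n-2)\beta a'p'\ge0.$$

Therefore $a'p'\le ap'+a'p$, and hence $|a'|\le|a|+2|p|$. Justifying options are also locally bounded, uniformly in $k$.

Pass to a subsequence along which $M^k$ converges in the Kuratowski sense to a set $M$. The first bound ensures that every real term occurs in $M$. The second ensures that justifying options have limit points in $M$. These are optimal because every competing profile in $M$ is a limit of profiles in $M^k$. For the same reason, the monopoly profile remains optimal. ∎

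## F Proof of Proposition 5

**(i)** Industry profit depends only on $Q$, so Assumption 1 holds. Strict concavity of $C$ gives Assumption 3(b). Monotonicity of $P$ gives 3(c), and 3(a) is automatic. Apply Proposition 3.

**(ii)** The supplier can earn zero by offering zero quantities, which proves necessity.

For sufficiency, write $m=P-c$ and $K=q^*m(nq^*)\ge0$. Define

$$\ell=\min\{q\ge0:q\,m(nq)=K\},\qquad h=\max\{q\le\bar q:q\,m(q+(n-1)\ell)\ge K\}.$$

Then $\ell\le q^*\le h$. Also $h\,m(h+(n-1)\ell)=K$, by continuity if $h<\bar q$ and by $m(\bar q)\le0$ otherwise.

Assign beliefs as follows:

- A retailer offered $q^*$ believes that each rival receives $q^*$.
- A retailer offered $\ell$ or $h$, if different from $q^*$, believes that each rival receives $\ell$.
- A retailer offered any other quantity believes that each rival receives $h$.

In each case rivals are believed to pay the highest acceptable fee.

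Each of $q^*,\ell,h$ gives the supplier a net payoff of $K$ from that retailer. Any other $q$ gives $v(q)=q\,m(q+(n-1)h)$, which is at most $K$:

- If $q<\ell$, then $v(q)\le q\,m(nq)<K$.
- If $q>h$, then $v(q)\le q\,m(q+(n-1)\ell)<K$.
- If $\ell<q<h$, then $q+(n-1)h\ge h+(n-1)\ell$, so $v(q)\le qK/h\le K$.

The supplier's payoff is separable across retailers. All three quantities are therefore optimal for each retailer, whatever is offered to the others. Beliefs are wary, and offering $q^*$ to everyone is an equilibrium.

**(iii)** Fix retailer $i$. Let its rivals' equilibrium offers have total quantity $Z^*$ and total fees $F^*$. Consider an offer to $i$ with quantity $q>q_i$, and let $(Z,F)$ be the totals of any rival profile that is optimal given this offer. The two optimality conditions are

$$F^*-C(q_i+Z^*)\ge F-C(q_i+Z),\qquad F-C(q+Z)\ge F^*-C(q+Z^*).$$

Adding them and using strict convexity gives $Z\le Z^*$.

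Under any wary belief, retailer $i$ therefore accepts quantity $q$ at the fee $qP(q+Z^*)$. Its equilibrium fee is at most $q_iP(Q)$. Since this deviation is unprofitable,

$$qP(q+Z^*)-C(q+Z^*)\le q_iP(Q)-C(Q)\qquad\text{for all }q\in(q_i,\bar q].$$

Taking the right derivative at $q_i$ gives $P(Q)+q_iP'(Q)\le C'(Q)$. ∎
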